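\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Braid Moves in Reduced Words of Arbitrary Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every permutation, the expected number of braid moves in a uniformly random reduced word is at most one. Equality holds only for reversals of intervals, where we recover V.~Reiner's theorem on the longest element. The bound comes from an exact formula: the expectation is the probability that two sliding paths in the wiring diagram cross. This carries the method of A.~Schilling, N.~Thi\'ery, G.~White and N.~Williams from one commutation class to all reduced words, as they proposed. We deduce sharp bounds on the numbers of braid classes and commutation classes, and a closed formula for dominant permutations. For signed permutations, the method gives the upper bound four.
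\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reduced Words and Braid Moves}
Let $\mathfrak{S}_n$ be the \defn{symmetric group}, with \defn{simple transpositions} $s_i=(i,i+1)$. A \defn{reduced word} for $w\in\mathfrak{S}_n$ is a shortest sequence $i_1\cdots i_\ell$ such that $w=s_{i_1}\cdots s_{i_\ell}$, and $\ell=\ell(w)$ is the \defn{length} of $w$. The set $\Red(w)$ of these words is connected by \defn{commutations} $ab\to ba$, where $|a-b|>1$, and \defn{braid moves} $aba\to bab$, where $|a-b|=1$. A reduced word has a braid move \defn{at $k$} if $i_{k-1}=i_{k+1}$. Probabilities and expectations always refer to the uniform distribution on $\Red(w)$.

The study of the average number of braid moves began with the following result on the \defn{longest element} $w_0=n\cdots21$.

\begin{theorem}[V.~Reiner~\cite{reiner}]\label{thm:reiner}
For $n\ge3$, a reduced word for $w_0\in\mathfrak{S}_n$ has on average exactly one braid move.
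\end{theorem}

His argument uses two special features of $w_0$. Its reduced words can be cyclically rotated, and those beginning with a given braid are counted by the hook-length formula. Neither feature is available for a general permutation. J.~Elder~\cite{elder} found recursions for the number of braid moves and bounds for special families, but we know of no earlier bound on the expectation that is independent of $w$. Our main result shows that Theorem~\ref{thm:reiner} is the equality case of a universal inequality.

\begin{theorem}\label{thm:main}
For every $w\in\mathfrak{S}_n$, the expected number of braid moves in a reduced word for $w$ is at most one. It equals one if and only if $w$ reverses an interval of at least three consecutive integers and fixes everything else.
\end{theorem}

\subsection{Commutation Classes and Sliding Paths}
A \defn{commutation class} is an equivalence class of reduced words under commutations. A.~Schilling, N.~Thi\'ery, G.~White and N.~Williams~\cite{stww} showed that the average is also one on the class of $(12\cdots n{-}1)\cdots(12)(1)$. They matched braid moves with crossings of the promotion path and the inverse promotion path of a shifted tableau, and proved that these paths cross exactly once. They asked whether their methods extend to all of $\Red(w_0)$.

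Such an extension cannot treat each class separately. For instance, the reduced word
\[
(1\,2\cdots n{-}1)(n{-}2\cdots1)(2\cdots n{-}2)(n{-}3\cdots2)\cdots
\]
for $w_0$ is alone in its class and has $n-2$ braid moves. In Section~\ref{sec:paths} we change the sliding rule, and attach to every reduced word a \defn{forward path} $\L_1,\dots,\L_\ell$ and a \defn{backward path} $\R_1,\dots,\R_\ell$. The inequality in Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:paths}
Let $w\in\mathfrak{S}_n$ have length $\ell\ge1$.
\begin{enumerate}[\rm(a)]
\item For $1<k<\ell$, the number of words in $\Red(w)$ with a braid move at $k$ equals the number whose two paths cross at $k$.
\item The two paths of a reduced word cross at most once. They cross if and only if $(\R_1-i_1)(\L_\ell-i_\ell)>0$.
\end{enumerate}
In particular, the expected number of braid moves is the probability that the two paths cross.
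\end{theorem}

For $w_0$ the endpoints of the paths force a crossing. This proves Theorem~\ref{thm:reiner} without any enumeration of reduced words or tableaux.

The idea of counting crossings of two paths is taken from~\cite{stww}. Our paths follow the rule of a second-class particle in the exclusion process, encoded as a pair of adjacent sites as in the work of P.~Ferrari and L.~Pimentel~\cite{fp}. D.~Romik and P.~\'Sniady~\cite{rs} related this rule to jeu de taquin. The main new step is Theorem~\ref{thm:reversal}, which says that the endpoints of the forward and backward paths are equidistributed. It is reminiscent of the color-position symmetry of the exclusion process~\cite{bb}, which concerns a different measure.

\subsection{Braid Classes and Dominant Permutations}
A \defn{braid class} is an equivalence class of reduced words under braid moves. S.~Fishel, E.~Mili\'cevi\'c, R.~Patrias and B.~Tenner~\cite{fmpt} bounded $|\Red(w)|$ in terms of the numbers of braid and commutation classes. J.~Elder~\cite{elder} raised the problem of bounding these two numbers as fractions of $|\Red(w)|$, and treated $w_0$ and some other families. We obtain bounds for all permutations.

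\begin{corollary}\label{cor:classes}
Every permutation $w$ has at least $\frac12|\Red(w)|$ braid classes and at most $\frac12|\Red(w)|+1$ commutation classes. For $r\ge1$, a reduced word for $w$ has at least $2r-1$ braid moves with probability at most $2^{1-r}$.
\end{corollary}

Both bounds on classes are attained by $321$. For \defn{dominant} permutations, whose Rothe diagram is the Young diagram of a partition $\lambda$, the crossing probability can be evaluated. Write $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$.

\begin{corollary}\label{cor:dominant}
If $w$ is dominant of shape $\lambda$, then the expected number of braid moves is
\[
\frac1{f^\lambda}\sum_{z\ne z'}f^{\lambda\setminus\{z,z'\}},
\]
where the sum runs over ordered pairs of distinct removable corners of $\lambda$.
\end{corollary}

\subsection{Signed Permutations}
The \defn{hyperoctahedral group} $B_n$ has an additional generator $s_0$. On the letters $0$ and $1$, the braid move is replaced by the \defn{long braid move} $0101\leftrightarrow1010$. B.~Tenner~\cite{tenner} showed that a reduced word for the longest element of $B_n$ has on average $2-4/n$ braid moves and $2/(n^2-2)$ long ones. In Section~\ref{sec:signed} we prove a uniform bound here as well.

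\begin{theorem}\label{thm:signed}
For every $w\in B_n$, the expected total number of braid moves and long braid moves is at most four.
\end{theorem}

We do not claim that this constant is optimal. By B.~Tenner's theorem, the best constant is at least two.

\begin{openproblem}
Is the best constant in Theorem~\ref{thm:signed} equal to two? Also, our proof of Theorem~\ref{thm:reversal} is algebraic. Is there a simple bijection?
\end{openproblem}

\section{Sliding paths}\label{sec:paths}

In this section, we define the two paths and reduce Theorem~\ref{thm:paths} to a symmetry of their endpoints.

Given a reduced word $i_1\cdots i_\ell$, its \defn{states} are the permutations $w^{(k)}=s_{i_1}\cdots s_{i_k}$ for $0\le k\le\ell$, written in one-line notation. Their entries are called \defn{wires}, and \defn{gap $g$} is the space between positions $g$ and $g+1$. The letter $i_k$ exchanges the two wires at gap $i_k$ and turns an ascent into a descent. No two wires are exchanged twice.

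\begin{definition}\label{def:path}
Call a wire \defn{high} if it is larger than $i_1$, and \defn{low} otherwise. The \defn{forward path} is given by $\L_1=i_1$ and
\[
\L_k=\begin{cases}
i_k&\text{if $|i_k-\L_{k-1}|=1$ and $i_k$ exchanges a low and a high wire,}\\
\L_{k-1}&\text{otherwise.}
\end{cases}
\]
The \defn{backward path} $\R_\ell,\dots,\R_1$ is the forward path of the reversed word $i_\ell\cdots i_1$. For $1<k<\ell$, the paths \defn{cross at $k$} if $\L_{k-1}=\R_{k+1}$.
\end{definition}

Without the condition on low and high wires, these would be the sliding paths of~\cite{stww}. We view $\L_k$ as a gap of $w^{(k)}$ and $\R_k$ as a gap of $w^{(k-1)}$. Reversing the word renames each wire by its final position. Thus a wire is high for the backward path exactly when it ends to the right of gap $i_\ell$.

\begin{example}
The word $212321$ has the following states and paths.
\[
\begin{array}{c|cccccc}
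k&1&2&3&4&5&6\\\hline
w^{(k)}&1324&3124&3214&3241&3421&4321\\
\L_k&2&1&1&1&2&2\\
\R_k&3&3&3&3&2&1
\end{array}
\]
It has braid moves at $2$ and $4$, while its paths cross only at $5$.
\end{example}

\begin{lemma}\label{lem:sides}
In $w^{(k)}$, gap $\L_k$ has a high wire immediately to its left and a low wire immediately to its right. A high wire to the left of the forward path stays to its left, and a low wire to its right stays to its right.
\end{lemma}

\begin{proof}
The first claim holds for $k=1$. Suppose that the path lies at $b\,|\,a$, with $b$ high and $a$ low. The next letter cannot act at this descent, and a letter at distance at least two from it has no effect. A letter one gap to the right gives
\[
b\,|\,a\,x\ \longrightarrow\ b\,|\,x\,a\quad(x\text{ low}),\qquad
b\,|\,a\,x\ \longrightarrow\ b\,x\,|\,a\quad(x\text{ high}),
\]
and a letter one gap to the left gives
\[
x\,b\,|\,a\ \longrightarrow\ b\,|\,x\,a\quad(x\text{ low}),\qquad
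x\,b\,|\,a\ \longrightarrow\ b\,x\,|\,a\quad(x\text{ high}).
\]
So the first claim persists. Moreover, high wires pass the path only leftwards, and low wires only rightwards.
\end{proof}

In particular, $\L_k$ is a descent of $w^{(k)}$. The two wires at gap $\R_{k+1}$ of $w^{(k)}$ are exchanged later, so that gap is an ascent. Hence
\[
\Delta_k:=\L_k-\R_{k+1}\ne0\qquad(1\le k<\ell).
\]

\begin{lemma}\label{lem:sign}
The paths cross at $k$ if and only if $\Delta_{k-1}$ and $\Delta_k$ have opposite signs. In that case $\Delta_k=-\Delta_{k-1}=i_k-g=\pm1$, where $g=\L_{k-1}=\R_{k+1}$.
\end{lemma}

\begin{proof}
The nonzero integers $\Delta_{k-1}$ and $\Delta_k$ each differ from $\L_{k-1}-\R_{k+1}$ by at most one. If this last number is nonzero, both share its sign. If it is zero, both paths must move at the letter $i_k$, so $\L_k=\R_k=i_k=g\pm1$.
\end{proof}

We call a crossing \defn{ascending} if $i_k=g+1$ and \defn{descending} if $i_k=g-1$. By Lemma~\ref{lem:sign}, the two kinds alternate.

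\begin{proof}[Proof of Theorem~\ref{thm:paths}(b)]
At an ascending crossing, the letter $i_k$ does not move the wire in position $g$. By Lemma~\ref{lem:sides}, this wire is high for both paths. It therefore ends to the left of gap $\L_\ell$ and to the right of gap $i_\ell$, so $\L_\ell>i_\ell$. Reversing the word gives $\R_1>i_1$. At a descending crossing, the wire in position $g+1$ is low for both paths, and the same reasoning gives $\L_\ell<i_\ell$ and $\R_1<i_1$. Thus the two kinds cannot both occur. Since they alternate, there is at most one crossing. If there is one, the product in the theorem is positive.

Now suppose there is no crossing, say with all $\Delta_k>0$. We may assume $\ell\ge2$. Since $i_1>\R_2$ and $\R_1\in\{\R_2,i_1\}$, we have $\R_1\le i_1$. Similarly, $\L_{\ell-1}>i_\ell$ gives $\L_\ell\ge i_\ell$. So the product is not positive. The case where all $\Delta_k<0$ is symmetric.
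\end{proof}

The following theorem is proved in Section~\ref{sec:reversal}.

\begin{theorem}\label{thm:reversal}
Let $w\in\mathfrak{S}_n$ have length $\ell\ge1$, and let $1\le i,j<n$. The number of words in $\Red(w)$ with $(i_1,\L_\ell)=(i,j)$ equals the number with $(\R_1,i_\ell)=(i,j)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:paths}(a)]
Fix the letter $i_k$ and the permutations $u=s_{i_1}\cdots s_{i_{k-1}}$ and $v=s_{i_{k+1}}\cdots s_{i_\ell}$. The words with these data are in bijection with $\Red(u)\times\Red(v)$. The value $\L_{k-1}$ depends only on the first factor, and $\R_{k+1}$ only on the second. Summing Theorem~\ref{thm:reversal} for $u$ over $i$ shows that $\L_{k-1}$ and $i_{k-1}$ are equidistributed on $\Red(u)$. Likewise, $\R_{k+1}$ and $i_{k+1}$ are equidistributed on $\Red(v)$. Hence $\L_{k-1}=\R_{k+1}$ holds exactly as often as $i_{k-1}=i_{k+1}$.
\end{proof}

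\section{Reversing a path}\label{sec:reversal}

In this section, we prove Theorem~\ref{thm:reversal} by treating the path as one more wire. For an entry $c$ of a permutation $w$, let $V_c(w)\in\{0,1,2\}$ be the number of descents of $w$ in which $c$ takes part. Define
\begin{equation}\label{eq:Z}
Z(w,c)=\sum_{i_1\cdots i_\ell\in\Red(w)}\ \prod_{k=0}^{\ell}\frac1{1-qV_c(w^{(k)})}.
\end{equation}
The weights record the neighbors with which $c$ has already been exchanged. We will show that one may equally well record those with which it has yet to be exchanged.

\begin{proposition}\label{prop:Z}
We have $Z(w,c)=Z(w^{-1},w^{-1}(c))$.
\end{proposition}

Theorem~\ref{thm:reversal} will then follow from the pole at $q=\frac12$.

\subsection{An Operator on Strings}
A \defn{string} is a finite sequence of distinct integers. We work with $\mathbb{Z}[q]$-linear combinations of strings, and we write $[\,\cdot\,]$ for the indicator of a condition. Let $Dy$ be the sum, over the descents of $y$, of the string obtained by exchanging the two entries at that descent.

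For $a<b$, let $t$ exchange the values $a$ and $b$. If both occur in $y$ and $ty$ has exactly one more inversion than $y$, put $E_{ab}y=ty$. Otherwise put $E_{ab}y=0$. The first case occurs precisely when $a$ precedes $b$ and no entry placed between them has a value between them. The next relation between the weak and Bruhat orders is of the kind used in~\cite{ls}.

\begin{lemma}\label{lem:DE}
The vector $(DE_{ab}-E_{ab}D)y$ is $y$ if $ab$ is a factor of $y$, is $-y$ if $ba$ is a factor of $y$, and is zero otherwise.
\end{lemma}

\begin{proof}
We may assume that $a$ and $b$ occur in $y$. Consider a gap whose two entries are not the pair $\{a,b\}$, and let $y'$ result from exchanging them. This gap contributes $ty'$ to $DE_{ab}y$ when $\inv(ty)-1=\inv(y)=\inv(ty')$. It contributes $ty'$ to $E_{ab}Dy$ when $\inv(y')+1=\inv(y)=\inv(ty')$. Each condition says that $\inv(ty')=\inv(y)$ and that $a$ precedes $b$, so the contributions cancel. A gap carrying $ab$ contributes $y$ to $DE_{ab}y$ only, and a gap carrying $ba$ contributes $y$ to $E_{ab}Dy$ only.
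\end{proof}

Fix a threshold. Call the integers above it \defn{high} and the others \defn{low}. For a string with low first entry $a$, set
\[
T(av)=\sum_{b\text{ high}}E_{ab}(av).
\]
Summing Lemma~\ref{lem:DE} over all high $b$ gives, for any second entry $f$,
\begin{equation}\label{eq:DT}
DT(afv)=T\bigl(a\,D(fv)\bigr)+[f\text{ high}]\,afv+[a>f]\,f\,T(av).
\end{equation}
Now define
\[
P_xv=\begin{cases}xv&\text{if $x$ is high,}\\ xv+qT(xv)&\text{if $x$ is low,}\end{cases}
\qquad
\Pi(y_1\cdots y_m)=P_{y_1}\cdots P_{y_m}\varnothing .
\]
The operator $\Pi$ is modeled on the Pieri rule for Schubert polynomials~\cite{sottile}, although we do not use that rule. Every term of $\Pi y-y$ is a rearrangement of $y$ with more inversions, so $\Pi$ is invertible.

Let $F$ and $L$ be the projections onto the strings whose first, respectively last, entry is high. Both kill the empty string. Let $\delta_b$ delete a final entry $b$ and kill the strings that do not end in $b$.

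\begin{lemma}\label{lem:Pi}
For $a$ low and $b$ high,
\[
\Pi(ya)=(\Pi y)a,\qquad \delta_b\Pi=\Pi\delta_b,\qquad (D+qF)\Pi=\Pi(D+qL).
\]
\end{lemma}

\begin{proof}
The operator $T$ never moves a final low entry, and it can replace a final high entry only by a low one. This gives the first two identities.

For the third, put $K=D+qF$ and $C_x=KP_x-P_xK$. We claim that
\begin{equation}\label{eq:local}
C_xP_{x'}v=[x>x']\,P_{x'}P_xv .
\end{equation}
Granting this, move $K$ to the right through $KP_{y_1}\cdots P_{y_m}\varnothing$ until it meets $P_{y_m}$. The commutators add up to $\Pi Dy$. Since $KP_{y_m}\varnothing=q[y_m\text{ high}]P_{y_m}\varnothing$, the remaining term is $q\Pi Ly$, as required.

To prove~\eqref{eq:local}, expand the definitions, using~\eqref{eq:DT} when $x$ is low:
\[
C_x(fv)=[x>f]\,f\,P_xv+[f\text{ low}]\cdot
\begin{cases}q\,xfv&\text{if $x$ is high,}\\ q^2\,T(xfv)&\text{if $x$ is low.}\end{cases}
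\]
Note that every term of $T(x'v)$ begins with a high entry.

\smallskip\noindent\textbf{Case 1:} $x'$ is high. Then $P_{x'}v=x'v$, and the last display is~\eqref{eq:local}.

\smallskip\noindent\textbf{Case 2:} $x'$ is low and $x$ is high. Then
\[
C_xP_{x'}v=x'xv+q\,xx'v+q\sum bxv',
\]
where the sum is over the terms $bv'$ of $T(x'v)$ with $b<x$. This equals $x'xv+qT(x'xv)=P_{x'}P_xv$.

\smallskip\noindent\textbf{Case 3:} both are low. Then
\[
C_xP_{x'}v=[x>x']\,x'P_xv+q^2T(xx'v).
\]
If $x<x'$, the intermediate value $x'$ blocks every exchange, so $T(xx'v)=0$. If $x>x'$, then $T(x'xv)=0$ for the same reason, and it remains to show that $T(x'\,T(xv))=T(xx'v)$. A term of $T(xv)$ has the form $bv_1xv_2$, where $v=v_1bv_2$ and no entry of $v_1$ has a value between $x$ and $b$. In $x'bv_1xv_2$, the high entries of $v_1$ are blocked by $b$ and those of $v_2$ by $x$. So $T$ yields only $bx'v_1xv_2$, and these strings are exactly the terms of $T(xx'v)$.
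\end{proof}

\subsection{Parallel Wires}
Regard $V_c$ as a diagonal operator on permutations. Write $V_c=V_c^-+V_c^+$, where the two summands record the descent just before and just after $c$. Let $\varepsilon$ extract the coefficient of the identity permutation. Expanding the geometric series in~\eqref{eq:Z} gives
\[
Z(w,c)=\sum_{m\ge0}Z_m(w,c),\qquad Z_m(w,c):=\varepsilon(D+qV_c)^mw .
\]
The next lemma is analogous to R.~Weber's theorem on interchanging queues in series~\cite{weber}.

\begin{lemma}\label{lem:parallel}
If $c$ is immediately followed by $d=c+1$ in $w$, then $Z_m(w,c)=Z_m(w,d)$ for all $m$.
\end{lemma}

\begin{proof}
Define $\Pi_c(ycz)=(\Pi y)cz$, where high means larger than $c$. Let $F_c$ project onto the permutations whose first entry is larger than $c$. Then
\begin{equation}\label{eq:Pic}
\Pi_c(D+qV_c^-)=(D+qF_c)\Pi_c .
\end{equation}
To see this, split $D$ according to whether the descent lies within $y$, just before $c$, just after $c$, or within $z$. The first three parts are handled by the third, second and first identities of Lemma~\ref{lem:Pi}, and the fourth plainly commutes with $\Pi_c$.

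Now restrict to the span of the permutations in which $c$ precedes $d$. It is stable under $D$, $\Pi_c^{\pm1}$ and $\Pi_d$. On it we have $F_c=F_d$, because $d$ is never first. By~\eqref{eq:Pic}, the operator $J=\Pi_c^{-1}\Pi_d$ satisfies $J(D+qV_d^-)=(D+qV_c^-)J$. Since $J$ leaves the entries from $d$ onwards untouched, it commutes with $V_d^+$. Therefore
\[
J(D+qV_d)=(D+qV_c^-+qV_d^+)J .
\]
We have $Jw=w$ by the first identity of Lemma~\ref{lem:Pi}, and $\varepsilon J=\varepsilon$ because $J-1$ increases the number of inversions. Hence
\[
Z_m(w,d)=\varepsilon(D+qV_c^-+qV_d^+)^mw .
\]
Reversing both the order of positions and the order of values preserves $D$. It interchanges $V^-$ with $V^+$, and the role of $c$ with that of $d$. So the mirror image $J'$ of $J$ gives the same expression for $Z_m(w,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
On the span of the pairs $(w,c)$, define
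\begin{align*}
H_j(w,c)&=[ws_j<w]\,\bigl((ws_j,c)+q\,[w^{-1}(c)\in\{j,j+1\}]\,(w,c)\bigr),\\
H_i^*(w,c)&=[s_iw<w]\,\bigl((s_iw,s_i(c))+q\,[c\in\{i,i+1\}]\,(w,c)\bigr),
\end{align*}
where $<$ compares lengths. Put $H=\sum_jH_j$ and $H^*=\sum_iH_i^*$, and let $\varepsilon$ ignore the mark $c$. Then
\[
Z_m(w,c)=\varepsilon H^m(w,c),\qquad Z_m(w^{-1},w^{-1}(c))=\varepsilon(H^*)^m(w,c),
\]
and clearly $\varepsilon H=\varepsilon H^*$.

We compute $(H_jH_i^*-H_i^*H_j)(w,c)$. Suppose that $s_iw\ne ws_j$. Then $j$ is a right descent of $s_iw$ if and only if it is one of $w$, and similarly on the left. As $H_j$ preserves the value of the mark and $H_i^*$ preserves its position, the commutator vanishes.

Suppose instead that $s_iw=ws_j=v$. Both products vanish unless $v<w$ and $c\in\{i,i+1\}$. In that case the commutator is
\[
q\,(v,c)-q\,(v,s_i(c)),
\]
and $i$ is immediately followed by $i+1$ in $v$.

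Lemma~\ref{lem:parallel} now shows that $\varepsilon H^m(HH^*-H^*H)=0$ for all $m$. By induction,
\[
\varepsilon H^mH^*=\varepsilon H^{m-1}H^*H=\varepsilon H^{m+1},
\]
and a second induction gives $\varepsilon(H^*)^m=\varepsilon H^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reversal}}\label{sec:pole}
Let $N_{ij}(w)$ count the words with $(i_1,\L_\ell)=(i,j)$. We must show that $N_{ij}(w)=N_{ji}(w^{-1})$.

Form $\widehat w$ by inserting a new wire $c=i+\frac12$ into gap $j$ of $w$. After renumbering, this is an element of $\mathfrak{S}_{n+1}$, of length $\ell+h$ for some $h$. We claim that
\begin{equation}\label{eq:pole}
\lim_{q\to1/2}(1-2q)^\ell\,Z(\widehat w,c)=2^hN_{ij}(w).
\end{equation}
The inverse of $\widehat w$ arises in the same way from $(w^{-1},j,i)$, with the same $h$. So~\eqref{eq:pole} and Proposition~\ref{prop:Z} imply the theorem.

In a reduced word for $\widehat w$, exactly $h$ letters move $c$. After $c$ is deleted, the other letters form a reduced word $i_1\cdots i_\ell$ for $w$. Divide the states into \defn{phases} $0,\dots,\ell$, according to how many of these other letters have been applied. Call a state \defn{stuck} if $V_c=2$. The wire $c$ cannot move from a stuck state, so only the last state of a phase can be stuck. Phase $0$ has no stuck state. Hence the pole of $Z(\widehat w,c)$ at $q=\frac12$ has order at most $\ell$, and a word contributes to~\eqref{eq:pole} exactly when each of the phases $1,\dots,\ell$ ends in a stuck state.

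Phase $1$ can do so only if $i_1=i$ and the stuck state is $\cdots(i+1)\,c\,i\cdots$. This state has two reduced words. In each of them $c$ moves twice and $V_c$ takes the values $0,1,0,2$. Together they contribute a factor $4$ to the limit.

Suppose that phase $k-1$ ends with $c$ stuck in gap $\L_{k-1}$ of the old wires, and compare with the four cases in the proof of Lemma~\ref{lem:sides}. If $\L_k=\L_{k-1}$, then $c$ is still stuck after the letter $i_k$. Otherwise $V_c=1$, exactly one move is available to $c$, and this move leaves it stuck in gap $\L_k$. Each such move contributes a factor $2$.

The contributing words are therefore exactly the two lifts of each word counted by $N_{ij}(w)$. Each pair of lifts has total weight $4\cdot2^{h-2}$, which proves~\eqref{eq:pole}.\qed

\section{Equality and consequences}

In this section, we use the endpoint criterion of Theorem~\ref{thm:paths}(b) to complete the results on $\mathfrak{S}_n$.

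\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:paths}, the expectation is at most one, with equality exactly when the paths of every reduced word cross.

For $w=w_0$, Lemma~\ref{lem:sides} forces $\L_\ell=n-i_1$ and $\R_1=n-i_\ell$. Thus
\[
(\R_1-i_1)(\L_\ell-i_\ell)=(n-i_1-i_\ell)^2 .
\]
This is positive for $n\ge3$, since otherwise the first and last letters would exchange the same two wires. The reversal of any other interval differs from this case by a shift of the letters.

Conversely, suppose that the paths always cross. Let $\mathcal{E}$ be the set of pairs that occur as $(i_1,\L_\ell)$. By Theorem~\ref{thm:reversal}, it is also the set of pairs that occur as $(\R_1,i_\ell)$. So if $(i,j)\in\mathcal{E}$, then $i$ is a left descent and $j$ is a right descent of $w$.

Call $(i,j)\in\mathcal{E}$ \defn{tight} if $w(j)=i+1$ and $w(j+1)=i$, or equivalently if $s_iw=ws_j$. A forward path starting at $i$ stays between the wires $i+1$ and $i$. Hence a tight pair shares its first coordinate with no other pair of $\mathcal{E}$, and by symmetry the same holds for its second coordinate.

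Suppose that some $(i,j)\in\mathcal{E}$ is not tight. Choose one with $i$ minimal and then $j$ maximal. Since $s_iw\ne ws_j$, some reduced word begins with $i$ and ends with $j$. For this word, $(i,\L_\ell)$ and $(\R_1,j)$ lie in $\mathcal{E}$ and are not tight. So $\L_\ell\le j$ and $\R_1\ge i$, and the paths do not cross, a contradiction.

Every descent $j$ of $w$ occurs in some pair of $\mathcal{E}$, and hence satisfies $w(j)=w(j+1)+1$. It follows that $w$ is a product of reversals of disjoint intervals. If two of these were nontrivial, we could take the first letter from one and the last letter from the other. The two paths would then stay in different intervals. So only one interval is nontrivial, and it has at least three elements because $\ell\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:main}, braid moves define a graph on $\Red(w)$ with at most $\frac12|\Red(w)|$ edges. This graph has at least $\frac12|\Red(w)|$ components. The same edges connect the set of commutation classes, which therefore has at most $\frac12|\Red(w)|+1$ elements.

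Braid moves match the factors $a(a+1)a$ in $\Red(w)$ with the factors $(a+1)a(a+1)$. So a reduced word for any permutation contains a factor of the first kind with probability at most $\frac12$. Two such factors cannot overlap. Given the word up to the end of one of them, the remainder is a uniform reduced word for some permutation. Hence there are at least $r$ of them with probability at most $2^{-r}$. The same holds for the second kind, and a word with $2r-1$ braid moves has $r$ of one kind.
\end{proof}

The \defn{Rothe diagram} of $w$ is $\{(p,x): x<w(p),\ p<w^{-1}(x)\}$. Its cells correspond to the pairs of exchanged wires. We use R.~Stanley's theorem~\cite{stanley} in the following form (see also~\cite{macdonald}): if permuting rows and columns turns the Rothe diagram of $v$ into the Young diagram of $\mu$, then $|\Red(v)|=f^\mu$.

\begin{proof}[Proof of Corollary~\ref{cor:dominant}]
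If $(i_1,\L_\ell)=(i,j)$, then Lemma~\ref{lem:sides} gives
\[
w(j)>i\ge w(j+1)\qquad\text{and}\qquad w^{-1}(i)>j\ge w^{-1}(i+1).
\]
So $z=(\L_\ell,i_1)$ is a corner of $\lambda$, and likewise so is $z'=(i_\ell,\R_1)$. These corners are determined by $i_1$ and $i_\ell$. By Theorem~\ref{thm:paths}(b), the paths cross exactly when $z\ne z'$.

Fix distinct corners $z$ and $z'$, in column $i$ and row $j$ respectively. Then $(j,i)$ is not a corner, so $s_iw\ne ws_j$, and the corresponding words are counted by $|\Red(s_iws_j)|$. Up to permuting rows and columns, the diagram of $s_iws_j$ is $\lambda$ without the cells $(j,\lambda_{j+1}+1)$ and $(\lambda'_{i+1}+1,i)$, where $\lambda'$ is the conjugate partition. Exchanging two equal columns of $\lambda$ moves the first cell to $z'$, and exchanging two equal rows moves the second to $z$. Since $z\ne z'$, neither exchange disturbs the other cell. The count is therefore $f^{\lambda\setminus\{z,z'\}}$.
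\end{proof}

\begin{example}
The permutation $4231$ is dominant of shape $(3,1,1)$, so the expectation is $2f^{(2,1)}/f^{(3,1,1)}=\frac46$. Indeed, each of $12321$, $13231$, $31213$ and $32123$ has one braid move, while $13213$ and $31231$ have none.
\end{example}

\section{Signed permutations}\label{sec:signed}

In this section, we prove Theorem~\ref{thm:signed}. Write $w\in B_n$ as the string $w(1)\cdots w(n)$. The letter $0$ \defn{reflects} the first wire, changing its sign from positive to negative. In a reduced word, each wire reflects at most once.

The forward path now consists of \defn{excursions}, separated by stays at gap $0$. Put $\L_1=i_1$. If $i_1\ge1$, an excursion starts at the first letter. During an excursion that started at the letter $i_r$, call a wire \defn{high} if it was to the right of gap $i_r$ in $w^{(r-1)}$ and has not reflected since, and \defn{low} otherwise. The path follows Definition~\ref{def:path}, except that if $\L_{k-1}=1$ and $i_k=0$, then $\L_k=0$ and the excursion ends. The path stays at $0$ until the next letter $1$, which moves it to gap $1$ and starts a new excursion. The backward path and crossings are defined as before.

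Within an excursion, Lemma~\ref{lem:sides} holds with the same proof, its claim about a high wire applying until that wire reflects. Also, $\L_k$ is always a right descent of $w^{(k)}$. Symmetrically, $\R_{k+1}$ is a left descent of $s_{i_{k+1}}\cdots s_{i_\ell}$, and hence not a right descent of $w^{(k)}$. So Lemma~\ref{lem:sign} holds as well.

For $i,j\ge1$, let $A_{ij}(w)$ count the reduced words with $(i_1,\L_\ell)=(i,j)$ whose forward path avoids $0$.

\begin{lemma}\label{lem:A}
We have $A_{ij}(w)=A_{ji}(w^{-1})$.
\end{lemma}

\begin{proof}
We follow Section~\ref{sec:reversal}, marking only positive entries. The statistic $V_c$ counts descents at gaps $1,\dots,n-1$. The operator $D$ is replaced by $D+D_0$, where $D_0$ changes the sign of a negative first entry and kills all other strings.

Lemma~\ref{lem:parallel} remains true once $J$ and $J'$ commute with $D_0$. This is clear for $J'$, which acts only on the part after the positive entry $c$. For $J$, write $P_y=P_{y_1}\cdots P_{y_m}$. No entry smaller than $c$ can be exchanged across $c$ with a larger one. So $\Pi_c(ys)=P_y\Pi_c(s)$ and $\Pi_d(ys)=P_y\Pi_d(s)$ whenever $s$ contains $c$ before $d$. It follows that
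\[
J(ycz)=y\,J(cz).
\]
This settles the case $y\ne\varnothing$. If $y=\varnothing$, then $JD_0$ and $D_0J$ both vanish, because the operators $E_{ab}$ never decrease the first entry.

In the proof of Proposition~\ref{prop:Z}, add the operators
\[
H_0(w,c)=[ws_0<w](ws_0,c),\qquad H_0^*(w,c)=[s_0w<w](s_0w,c).
\]
There are two new ways to have $s_iw=ws_j<w$. Either $i=j=0$, or the entries in positions $j$ and $j+1$ are $-i$ and $-i-1$. Neither involves the marked wire, so both products vanish. Thus Proposition~\ref{prop:Z} holds.

In Section~\ref{sec:pole}, the new wire $c$ is positive in $\widehat w$ and never reflects. There is one new case: a letter $0$ applied to a stuck state $b\,c\,a\cdots$ gives $(-b)\,c\,a\cdots$. The only move of $c$ then leads to $c\,(-b)\,a\cdots$, so this phase has no stuck state. Hence the contributing words are the lifts of those whose path avoids $0$, and~\eqref{eq:pole} holds with $A_{ij}$ in place of $N_{ij}$.
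\end{proof}

\begin{lemma}\label{lem:equi}
For $w\in B_n$ of length $\ell\ge1$, the statistics $\L_\ell$ and $i_\ell$ are equidistributed on $\Red(w)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being clear. Let $r_0(u)$ count the reduced words for $u$ that end in $0$.

We have $\L_\ell=0$ exactly when $(\L_{\ell-1},i_\ell)$ is $(1,0)$ or $(0,b)$ with $b\ge2$. By induction, these words are equinumerous with those ending in $10$ or $0b$. Commuting $0b$ to $b0$ shows that their number is $r_0(w)$.

For $j\ge1$, cutting the word just before its last excursion shows that the number of words with $\L_\ell=j$ is
\[
\sum_{i\ge1}A_{ij}(w)+\sum_{w=uv}r_0(u)A_{1j}(v),
\]
where $u$ and $v$ have positive lengths adding up to $\ell$. Now consider the words with $i_\ell=j$, and cut each just after the letter at which its backward path first reaches $0$, if there is one. By Lemma~\ref{lem:A}, this gives the same expression.
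\end{proof}

\begin{lemma}\label{lem:two}
A reduced word in $B_n$ has at most two descending crossings.
\end{lemma}

\begin{proof}
Consider a descending crossing at $k$, in gap $g\ge1$. The wire in position $g+1$ is low for both paths. It either does not reflect after time $k$, or does not reflect before. We show that in the first case this is the last descending crossing. Reversing the word then shows that in the second case it is the first one.

In a forward excursion that does not start at the first letter, every low wire has already reflected. Symmetrically, in a backward excursion that does not start at the last letter, every low wire reflects at a later time. So $\R_{k+1},\dots,\R_\ell$ all lie in the backward excursion that starts at the last letter.

Suppose there are two further crossings. The first of them is ascending, and the wire just to the left of its gap is high for both paths. This wire does not reflect afterwards, and it ends to the right of gap $i_\ell$. It stays to the left of the forward path. The current forward excursion cannot end, since that would reflect the only wire to the left of the path. Hence $\L_\ell>i_\ell$.

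The second crossing is descending, and the wire just to the right of its gap is low for both paths. It stays to the right of the forward path, so it does not reflect afterwards. It therefore ends to the left of gap $i_\ell$. This gives $\L_\ell<i_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Apply Lemma~\ref{lem:equi} as in the proof of Theorem~\ref{thm:paths}(a). It shows that the expected number of factors $g(g-1)g$ with $g\ge1$ equals the expected number of descending crossings. By Lemma~\ref{lem:two}, this is at most two.

Summed over $\Red(w)$, the ordinary braid moves are twice as many as the factors with $g\ge2$. Each long braid move contains a factor $101$, and no two share one, because $01010$ is not reduced. The expected total is therefore at most four.
\end{proof}

\end{document}
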